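\documentclass[preprint,pre,nofootinbib,notitlepage,10pt]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{On the persistence of slow relaxation\\ in the thermodynamic limit of selfgravitating systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The limit $N\to\infty$ at fixed $E/N^{7/3}$ and $LN^{1/3}$ has been proposed as a cure for the slow relaxation of selfgravitating systems. We prove that slow relaxation, measured in free-fall times, survives in this limit. For fermions with the exact Newton interaction, no convex Casimir of the one-particle density matrix can grow macroscopically before a time of order $N^{1/3}/\ln^{2}N$. For softened classical simulations with a very small round-off noise, the same holds up to order $N/\ln^{4}N$ steps, which is the predicted relaxation scale apart from logarithms. It follows that stellar polytropes keep their form during these times, provided, in the second case, that the run conserves energy.
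\end{abstract}
\maketitle

\section{Introduction}

The approach of a selfgravitating system to equilibrium has long been studied by kinetic estimates and by simulation \cite{binney,pad,pet,taruya}, but little has been proved about it. In ref.\cite{vg}, Velazquez and Guzm\'an obtained from self-similarity the thermodynamic limit
\begin{equation}
N\to\infty,\qquad E\propto N^{7/3},\qquad L\propto N^{-1/3}, \label{limit}
\end{equation}
and argued that it removes the dynamical anomalies seen in simulations. They inserted the free-fall time $T_{ff}\sim1/N$ into the heuristic estimate $T_{relax}\sim(N/\ln N)T_{ff}$ and found that $T_{relax}\to0$.

Our purpose is to treat this question by theorems on the $N$-body dynamics. We prove that, in the limit (\ref{limit}), the lifetime of a stellar polytrope obeys
\begin{equation}
\frac{T_{relax}}{T_{ff}}\geq \mathrm{const}\times
\begin{cases}
N^{1/3}/\ln^{2}N & \text{for gravitating fermions,}\\
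N/\ln^{4}N & \text{for classical simulations.}
\end{cases} \label{main}
\end{equation}
The first bound concerns the exact Schr\"odinger equation, with no softening, noise or kinetic closure. The second concerns energy-conserving leapfrog runs with a fixed step and a small fixed softening, in which round-off is modelled by a noise of size $N^{-\beta}$, with $\beta$ as large as one likes. Both follow from inequalities that hold for general initial profiles, whether stable or not.

\section{What keeps a system out of equilibrium?}

For classical point masses the microcanonical volume diverges \cite{pad}. For fermions the limit (\ref{limit}) exists, and it leads to Fermi--Dirac equilibria \cite{ll,hnt}. Let us measure length, energy and time in the units
\[
\frac{\hbar^{2}}{Gm^{3}N^{1/3}},\qquad \frac{G^{2}m^{5}N^{4/3}}{\hbar^{2}},\qquad T_{ff}=\frac{\hbar^{3}}{G^{2}m^{5}N}.
\]
The container becomes a fixed ball $\Omega$. The evolution operator is $e^{-itH/h}$, with $h=N^{-1/3}$ and
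\begin{equation}
H=T-W=\sum_{i}\Big(-\frac{h^{2}}{2}\nabla_{i}^{2}\Big)-\frac1N\sum_{i<j}w_\ell(x_{i}-x_{j}),\qquad w_\ell(x)=\frac{1}{\sqrt{x^{2}+\ell^{2}}}. \label{ham}
\end{equation}
It acts on antisymmetric scalar functions with Dirichlet conditions. Newton's law is the case $\ell=0$. For classical particles we write $z=(x,v)$ and take densities with respect to $dz=d^{3}x\,d^{3}v/(2\pi)^{3}$.

The Vlasov equation conserves every Casimir $\int Q(f)dz$, and mixing can only lower it when $Q$ is convex \cite{thl}. A polytrope has the least energy compatible with such a constraint \cite{gr,ss,lmr}, so it cannot relax until a convex Casimir has grown. The problem is to show that this growth is slow at finite $N$.

Comparison with a Vlasov solution ordinarily reaches times of order $\ln N$, even for smooth forces \cite{bh}. For classical Newtonian point masses, He and Lin have just obtained the mean-field limit on a short fixed interval \cite{helin}. For fermions in the scaling (\ref{ham}), the limit is known at fixed times for regular potentials \cite{ns,bps}. For the $1/r$ potential, the known results need assumptions on the mean-field solution \cite{prss}, or else a cutoff or a vanishing time interval \cite{cls}.

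The closest long-time result is due to Caglioti and Rousset \cite{cr}. They used energy--Casimir stability to follow classical particles with regular forces up to a small power of $N$, such as $N^{1/8}$. Power laws are also known in a solvable spin model \cite{kastner}. Work on the Lenard--Balescu correction stops well short of $t\sim N$ \cite{dsr}, although that scale has been reached for a tagged particle in a free gas in dimension at least four \cite{blb}. We know of no earlier power-law bound for the unsoftened Newton interaction in three dimensions.

Throughout, $Q$ is convex on $[0,1]$, with $Q(0)=0$ and $0\leq Q'\leq1$. Its transform
\begin{equation}
Q^{*}(a)=\max_{0\leq x\leq1}\,[ax-Q(x)],\qquad 0\leq a\leq1,
\end{equation}
is convex and nondecreasing, and $0\leq Q^{*}(a)\leq a$. We have $ax\leq Q(x)+Q^{*}(a)$, with equality when $a=Q'(x)$. For a one-particle operator $A$ we write $\hat A=\sum_{i}A_{i}$. The letter $c$ denotes constants independent of $N$, of time, of $Q$ and of the observable.

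\section{The Casimir bound for gravitating fermions}

We consider pure or mixed initial states such that
\begin{equation}
\langle T\rangle_{0}\leq KN,\qquad \ln\langle e^{\hat B}\rangle_{0}\leq\tr\omega(e^{B}-1)+r \label{hyp}
\end{equation}
for all finite-rank $B\geq0$. Here $r\geq0$, and $\omega$ is a one-particle operator with $0\leq\omega\leq1$ and $\tr\omega=N$. If the eigenstates of $\omega$ are occupied independently, with its eigenvalues as probabilities, then
\[
\langle e^{\hat B}\rangle=\det[1+\omega(e^{B}-1)]\leq\exp\tr\omega(e^{B}-1).
\]
The second condition in (\ref{hyp}) thus holds for any state bounded by $e^{r}$ times this uncorrelated one.

\medskip\noindent\textbf{Theorem 1.} \textit{Let $N\geq2$. Put $\tau_{N}=N^{1/3}/\ln^{2}N$ if $\ell=0$, and $\tau_{N}=N^{2/3}/\ln N$ if $\ell>0$. Assume (\ref{hyp}), and for $t\geq0$ set}
\[
\epsilon=\Big(\frac{1+t}{\tau_{N}}\Big)^{1/4}+\Big(\frac rN\Big)^{1/2}.
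\]
\textit{Then, for every $Q$ and every trace-class $A$ with $0\leq A\leq1$,}
\begin{equation}
\Big\langle\big(\hat A-\tr Q^{*}(A)-\tr Q(\omega)\big)_{+}\Big\rangle_{t}\leq c\epsilon N, \label{thm1}
\end{equation}
\textit{where $c$ depends only on $\Omega$, $\ell$ and $K$. In particular, the one-particle density matrix $\gamma_{t}$, of trace $N$, satisfies}
\begin{equation}
\tr Q(\gamma_{t})\leq\tr Q(\omega)+c\epsilon N. \label{casimir}
\end{equation}

Inequality (\ref{casimir}) follows from (\ref{thm1}) by taking for $A$ finite-rank spectral truncations of $Q'(\gamma_{t})$. In proving (\ref{thm1}) we may assume that $\epsilon\leq1$ and that $N$ is large, because $\hat A\leq N$. By dominated convergence, both traces in (\ref{thm1}) are continuous under uniform limits of $Q$. We may therefore take $Q$ smooth, with $Q'(0)=0$ and $Q'(1)=1$.

The proof does not follow a mean-field trajectory. We maximize a penalized exponential moment over all one-particle observables. At the maximum, the tilted state has small fluctuations, and this makes the maximum nonincreasing along slightly complex times. Interpolation then leads back to real time. Extremizing a norm over one-particle transformations is an idea from invariant theory and entanglement theory \cite{kn,cvz}. Differentiating an interpolation inequality at its endpoint goes back to Hirschman \cite{hir}.

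\medskip\noindent\textit{Energy bounds.}
Let $T_{1}=-h^{2}\nabla^{2}/2$, and let $w_{<s}$ equal $1/|x|$ for $|x|<s$ and zero elsewhere. If $0\leq\gamma\leq1$ has density $\varrho$, the Lieb--Thirring inequality \cite{lt} states that
\begin{equation}
\int\varrho^{5/3}\leq ch^{-2}\tr T_{1}\gamma. \label{LT}
\end{equation}
Since $\|w_{<s}\|_{5/2}=cs^{1/5}$, H\"older's inequality gives
\begin{equation}
\|w_{<s}*\varrho\|_{\infty}\leq cs^{1/5}N^{2/5}(\tr T_{1}\gamma)^{3/5},\qquad
\frac1N\Big\langle\sum_{i\neq j}w_{<s}(x_{i}-x_{j})\Big\rangle\leq cs^{1/5}N^{2/5}\langle T\rangle^{3/5}. \label{short}
\end{equation}
The second bound follows from the first by freezing $x_{j}$ and then using Jensen's inequality. Write $D_\ell(\varrho)=\iint w_\ell(x-y)\varrho(x)\varrho(y)$. As $w_\ell\leq w_{<1}+1$, there is a constant $c_{0}$ such that, when $\tr\gamma=N$,
\begin{equation}
H':=H+c_{0}N\geq\frac{T+N}{2},\qquad
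\tr T_{1}\gamma-\frac{D_\ell(\varrho)}{2N}+c_{0}N\geq\frac{\tr T_{1}\gamma+N}{2}. \label{stab}
\end{equation}

\medskip\noindent\textit{Reduction to finitely many modes.}
Represent the initial state by a unit vector $\psi_{0}$, adding an inert tensor factor if the state is mixed. Let $\Pi$ be the spectral projection of $T_{1}$ on $[0,N^{9}]$, and put $P=\Pi^{\otimes N}$. Then $1-P\leq N^{-9}T$, and Weyl's bound gives
\[
\mu^{-1}:=\tr\Pi(1+T_{1})\leq cN^{24}.
\]
Set $\tilde H=PH'P$ and $\tilde\psi_{0}=P\psi_{0}/\|P\psi_{0}\|$. By (\ref{stab}), both $\psi_{t}=e^{-itH'/h}\psi_{0}$ and $\tilde\psi_{t}=e^{-it\tilde H/h}\tilde\psi_{0}$ have kinetic energy at most $cN$ at all times. Hardy's inequality, $|x|^{-2}\leq-4\nabla^{2}$, gives $\|W\tilde\psi_{t}\|\leq N\|\nabla_{1}\tilde\psi_{t}\|\leq cN/h$. Hence
\[
\Big|\frac{d}{dt}\langle\tilde\psi_{t},\psi_{t}\rangle\Big|=\frac1h\big|\langle W\tilde\psi_{t},(1-P)\psi_{t}\rangle\big|\leq\frac{cN}{h^{2}}N^{-4}=cN^{-7/3}.
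\]
Since $t\leq\tau_{N}\leq N^{2/3}$, we get $\|\psi_{t}-\tilde\psi_{t}\|\leq cN^{-5/6}\leq c\epsilon$. The observable in (\ref{thm1}) has norm at most $N$, so it suffices to treat $\tilde\psi_{t}$.

\medskip\noindent\textit{The functional.}
On $[0,1]$ define
\[
S(x)=Q(x)+\theta\int_{0}^{x}\ln(1+y/\mu)\,dy,\qquad\theta=\frac{\epsilon}{\ln(1+1/\mu)}.
\]
Then
\begin{equation}
Q\leq S\leq Q+\epsilon x,\qquad S'(0)=0,\qquad S'(1)=1+\epsilon,\qquad S''\geq\frac{\theta}{x+\mu}. \label{S}
\end{equation}
Extend $S$ smoothly to $\mathbb{R}$, with $S''$ between two positive constants, and let $\phi$ be its Legendre transform on $\mathbb{R}$. Thus $\phi'$ is the inverse of $S'$, and $\phi\leq Q^{*}$ on $[0,1]$. For nonzero $\psi=P\psi$ put
\begin{equation}
\Phi(\psi)=\max_{B}\Big\{\frac1\epsilon\ln\langle\psi,e^{\epsilon\hat B}\psi\rangle-\tr\phi(B)\Big\}, \label{Phi}
\end{equation}
where $B$ runs over the Hermitian operators on the range of $\Pi$. The maximum exists because $\phi$ grows quadratically.

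Fix a maximizer $B$, with eigenvalues $b_{i}$. Define
\[
g=e^{\epsilon B/2},\qquad\sigma=\frac{g^{\otimes N}\psi}{\|g^{\otimes N}\psi\|},\qquad n_{i}=\phi'(b_{i}),\qquad y_{i}=e^{\epsilon b_{i}}.
\]
Let $\gamma$ be the one-particle density matrix of $\sigma$, and $\varrho$ its density. For Hermitian $k$ and real $s$, compare $B$ with $\epsilon^{-1}\ln(ge^{sk}g)$. Maximality gives
\begin{equation}
\ln\langle\sigma,e^{s\hat k}\sigma\rangle\leq\tr F(ge^{sk}g)-\tr F(g^{2}),\qquad F(y)=\epsilon\,\phi(\epsilon^{-1}\ln y), \label{max}
\end{equation}
with equality at $s=0$. Since $F'(y_{i})=n_{i}/y_{i}$, equating first derivatives yields $\gamma=\phi'(B)$. The Pauli principle gives $0\leq\gamma\leq1$, and so
\begin{equation}
B=S'(\gamma),\qquad0\leq B\leq2,\qquad1\leq g\leq e,\qquad[g,\gamma]=0. \label{first}
\end{equation}
The second derivatives of (\ref{max}), computed in an eigenbasis of $B$, give
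\begin{align*}
\mathrm{Var}_{\sigma}\hat k&\leq\sum_{i,j}\Big[\frac{F'(y_{i})-F'(y_{j})}{y_{i}-y_{j}}y_{i}y_{j}+\frac{n_{i}+n_{j}}{2}\Big]|k_{ij}|^{2}\\
&=\sum_{i,j}\frac{n_{i}-n_{j}}{2}\coth\frac{\epsilon(b_{i}-b_{j})}{2}\,|k_{ij}|^{2},
\end{align*}
with the limiting values understood when $b_{i}=b_{j}$. Now $x\coth x\leq2$ for $|x|\leq1$. Also, by (\ref{S}) and the convexity of $1/(x+\mu)$,
\[
\frac{b_{i}-b_{j}}{n_{i}-n_{j}}\geq\frac{\theta}{\mu+(n_{i}+n_{j})/2}.
\]
Writing $\tilde\gamma=\gamma+\mu\Pi$, we obtain the fluctuation bound
\begin{equation}
\mathrm{Var}_{\sigma}\hat k\leq\Lambda\tr\tilde\gamma k^{2},\qquad1\leq\Lambda:=\frac{2}{\epsilon\theta}\leq\frac{c\ln N}{\epsilon^{2}}. \label{var}
\end{equation}

\medskip\noindent\textit{The energy at the maximum is almost real.}
Let
\[
E_{\sigma}=\langle\sigma,g^{\otimes N}\tilde H(g^{-1})^{\otimes N}\sigma\rangle,\qquad M=\tr T_{1}\gamma+N.
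\]
We claim that
\begin{equation}
|\mathrm{Im}\,E_{\sigma}|\leq\delta\,\mathrm{Re}\,E_{\sigma},\qquad\delta=\frac{ch}{\epsilon^{2}\tau_{N}}. \label{sector}
\end{equation}

Extend functions by zero outside $\Omega$. For a bounded Hermitian operator $m$ on $L^{2}(\mathbb{R}^{3})$, put $m^{g}=g\Pi m\Pi g^{-1}$ and $[m]^{2}=\tr\tilde\gamma m^{2}$. By (\ref{first}), $\tr\gamma m^{g}=\tr\gamma m$, and the Hilbert--Schmidt norms of $m^{g}\tilde\gamma^{1/2}$ and $(m^{g})^{\dagger}\tilde\gamma^{1/2}$ are at most $e[m]$. Consider the symmetric bilinear form
\[
C(m,m')=\Big\langle\sigma,\sum_{i\neq j}m_{i}^{g}\,m_{j}^{\prime g}\,\sigma\Big\rangle-\tr\gamma m\,\tr\gamma m'.
\]
It equals the covariance of $\sum_i m_i^{g}$ and $\sum_j m_j^{\prime g}$, minus $\tr\gamma m^{g}m^{\prime g}$. Apply (\ref{var}) to the Hermitian and anti-Hermitian parts of $m^{g}$ and $m^{\prime g}$. The Schwarz inequality gives
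\begin{equation}
|C(m,m')|\leq c\Lambda[m][m']. \label{C}
\end{equation}
Note also that $\tr\tilde\gamma\leq2N$ and $\tr T_{1}\tilde\gamma\leq M$, by the choice of $\mu$.

For $\ell=0$ we use the Fefferman--de la Llave formula \cite{fl}, which was also applied to fermion dynamics in ref.\cite{prss}:
\[
\frac{1}{|x-x'|}=\frac1\pi\int_{0}^{\infty}\frac{ds}{s^{5}}\int d^{3}y\,\chi(x)\chi(x').
\]
Here $\chi$ is the indicator of the ball of radius $s$ about $y$. Since $g$ commutes with $\gamma$,
\begin{equation}
E_{\sigma}=\Big[\tr T_{1}\gamma-\frac{D_\ell(\varrho)}{2N}+c_{0}N\Big]-\frac{I}{2N},\qquad I=\frac1\pi\int_{0}^{\infty}\frac{ds}{s^{5}}\int d^{3}y\,C(\chi,\chi). \label{split}
\end{equation}
The bracket is real and, by (\ref{stab}), at least $M/2$. We divide $I$ into three ranges of $s$.

(i) For $s\geq h$ we use (\ref{C}) and $\int[\chi]^{2}d^{3}y\leq cs^{3}N$. This range contributes at most $c\Lambda N/h$.

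(ii) For $h^{4}\leq s\leq h$ we use local exclusion, in the manner of Dyson and Lenard \cite{dl}. Write $\chi=\chi_{0}+\chi_{1}$, where $\chi_{0}$ is the rank-one projection on the function that is constant in the ball and zero outside. Then $\chi_{0}^{g}\otimes\chi_{0}^{g}$ annihilates antisymmetric functions, so $C(\chi_{0},\chi_{0})=-(\tr\gamma\chi_{0})^{2}$. Therefore
\[
|C(\chi,\chi)|=|C(\chi_{0},\chi_{0})+C(\chi_{1},\chi+\chi_{0})|\leq(\tr\gamma\chi_{0})^{2}+c\Lambda[\chi_{1}][\chi].
\]
Since $\tr\gamma\chi_{0}\leq\min(1,\int\chi\varrho)$, H\"older's inequality and (\ref{LT}) give
\[
\int(\tr\gamma\chi_{0})^{2}d^{3}y\leq\int\Big(\int\chi\varrho\Big)^{5/3}d^{3}y\leq cs^{5}h^{-2}M.
\]
The Poincar\'e inequality $\langle u,\chi_{1}u\rangle\leq cs^{2}\int\chi|\nabla u|^{2}$ gives $\int[\chi_{1}]^{2}d^{3}y\leq cs^{5}h^{-2}M$, and hence $\int[\chi_{1}][\chi]d^{3}y\leq cs^{4}M/h$. This range contributes at most $c\Lambda(M/h)\ln N$.

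(iii) The range $s\leq h^{4}$ represents a potential $\bar w$ with $0\leq\bar w\leq w_{<2h^{4}}\leq2h^{4}|x|^{-2}$. By Hardy's inequality, $\bar w(x_{1}-x_{2})\leq-8h^{4}\nabla_{1}^{2}$. By (\ref{first}), the vectors $\sigma^{\pm}=(g_{1}g_{2})^{\pm1}\sigma$ satisfy
\[
\|\nabla_{1}\sigma^{\pm}\|^{2}\leq\frac{e^{2}}{N}\tr\big(-\nabla^{2}g^{\pm1}\gamma g^{\pm1}\big)\leq\frac{cM}{Nh^{2}}.
\]
The pair term $N(N-1)|\langle\sigma^{+},\bar w\sigma^{-}\rangle|$ is thus at most $cNh^{2}M=cM/h$. Hardy's inequality gives the same bound for the product term $\iint\bar w\varrho\varrho$.

Altogether, $|I|\leq c\Lambda(M/h)\ln N$ for $\ell=0$.

For $\ell>0$, the kernel $w_\ell$ is a mixture of Gaussians and so is positive definite. It is an integral of $\cos(q\cdot x)\cos(q\cdot x')+\sin(q\cdot x)\sin(q\cdot x')$ against a positive measure of mass $1/\ell$. Using this decomposition in (\ref{split}), we get $|I|\leq c\Lambda N/\ell$ from (\ref{C}).

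In both cases $|I|/N\leq cMh/(\epsilon^{2}\tau_{N})$. The factor multiplying $M$ tends to zero, because $\epsilon^{2}\geq\tau_{N}^{-1/2}$. Thus $\mathrm{Re}\,E_{\sigma}\geq M/4$ for large $N$, and (\ref{sector}) follows.

\medskip\noindent\textit{Complex times.}
Let $\mathrm{Re}\,\zeta\geq\delta|\mathrm{Im}\,\zeta|$. The function $s\mapsto\Phi(e^{-s\zeta\tilde H}\tilde\psi_{0})$ is locally Lipschitz, since by (\ref{first}) it is a maximum of smooth functions over the compact set $0\leq B\leq2$. Wherever it is differentiable, its derivative equals the derivative with a maximizer held fixed. This is $-2\,\mathrm{Re}(\zeta E_{\sigma})/\epsilon$, which is nonpositive by (\ref{sector}). Hence
\begin{equation}
\Phi(e^{-\zeta\tilde H}\tilde\psi_{0})\leq\Phi(\tilde\psi_{0}). \label{mono}
\end{equation}

To bound the right side, extend its maximizer $B$ by zero, so that $\hat B$ commutes with $P$. Use (\ref{hyp}), $\|P\psi_{0}\|^{2}\geq1/2$ and $e^{\epsilon B}-1\leq\epsilon B+5\epsilon^{2}$. In an eigenbasis of $B$,
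\[
\Phi(\tilde\psi_{0})\leq\sum_{i}[b_{i}\omega_{ii}-\phi(b_{i})]+5\epsilon N+\frac{r+1}{\epsilon}\leq\sum_{i}S(\omega_{ii})+c\epsilon N.
\]
By (\ref{S}) and Jensen's inequality, this is at most $\Phi_{0}:=\tr Q(\omega)+c\epsilon N$.

Given $A$, now define $B$ on the range of $\Pi$ by $e^{\epsilon B}=\Pi e^{\epsilon A}\Pi$. By the min--max principle, its ordered eigenvalues lie between zero and those of $A$. Thus $\tr\phi(B)\leq\tr Q^{*}(A)$. Moreover, $e^{\epsilon\hat B}$ and $e^{\epsilon\hat A}$ have the same expectation in any vector $\psi=P\psi$. Put
\[
X=\big(\hat A-\tr Q^{*}(A)-\Phi_{0}\big)_{+}.
\]
From (\ref{Phi}), (\ref{mono}), $\tilde H\geq0$ and $e^{x_{+}}\leq1+e^{x}$, we obtain
\begin{equation}
\|e^{\epsilon X/2}e^{-\zeta\tilde H}\tilde\psi_{0}\|^{2}\leq2\qquad\text{when }\mathrm{Re}\,\zeta\geq\delta|\mathrm{Im}\,\zeta|. \label{two}
\end{equation}

\medskip\noindent\textit{Return to real time.}
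Let $\alpha=\arctan\delta$, and consider the entire vector function
\[
\Psi(\lambda)=e^{\lambda\epsilon X/2}e^{-\zeta(\lambda)\tilde H}\tilde\psi_{0},\qquad\zeta(\lambda)=\frac{it}{h}e^{-i\alpha\lambda}.
\]
It is bounded in the strip $0\leq\mathrm{Re}\,\lambda\leq1$, where $\mathrm{Re}\,\zeta\geq0$. On $\mathrm{Re}\,\lambda=0$ both exponentials are unitary. On $\mathrm{Re}\,\lambda=1$ we have $\mathrm{Re}\,\zeta=\delta\,\mathrm{Im}\,\zeta\geq0$, so (\ref{two}) applies. The three-lines theorem gives $\|\Psi(\lambda)\|^{2}\leq2^{\lambda}$ for $0\leq\lambda\leq1$, with equality at $\lambda=0$. Differentiating there,
\[
\epsilon\langle\tilde\psi_{t},X\tilde\psi_{t}\rangle-\frac{2\alpha t}{h}\langle\tilde\psi_{0},\tilde H\tilde\psi_{0}\rangle\leq\ln2.
\]
The energy is at most $cN$, and $\alpha\leq\delta$. Since $t/\tau_{N}\leq\epsilon^{4}$, we conclude that
\[
\langle\tilde\psi_{t},X\tilde\psi_{t}\rangle\leq\frac{\ln2}{\epsilon}+\frac{cNt}{\epsilon^{3}\tau_{N}}\leq c\epsilon N.
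\]
This proves Theorem 1.

\section{The Casimir bound for numerical simulations}

Consider now a classical direct-summation code with fixed softening $\ell>0$ and step $0<\Delta t\leq1$. Each step consists of the kick
\begin{equation}
v_{i}\to v_{i}+\Delta t\,\mathbf{F}(x_{i})+N^{-\beta}\xi_{i},\qquad\mathbf{F}(x)=\frac1N\sum_{j}\nabla w_\ell(x-x_{j}), \label{code}
\end{equation}
followed by free flight for a time $\Delta t$, with specular reflection at the wall. The $\xi_{i}$ are independent standard Gaussian vectors, drawn anew at each step, and $\beta>0$ is arbitrary. The initial points are independent, with density $f_{0}\leq1$. For a bounded density this last condition is only a choice of units.

\medskip\noindent\textbf{Theorem 2.} \textit{Let $\nu_{N}=N^{-1}\sum_{i}\delta_{z_{i}}$ be the empirical measure after $J\leq N$ steps. For every $Q$, every measurable $a$ with $0\leq a\leq1$ and every $\eta>0$,}
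\begin{equation}
\mathrm{Prob}\Big\{\int a\,d\nu_{N}>\int Q^{*}(a)dz+\int Q(f_{0})dz+\eta\Big\}\leq e^{cJ\ln^{4}N-2N\eta^{2}}+\frac1N, \label{thm2}
\end{equation}
\textit{where $c$ depends only on $\Omega$, $\ell$ and $\beta$.}
\medskip

The reason is that the history of the field carries little information. The counting is the description-length argument of adaptive data analysis \cite{dwork}. Finite nets of paths are also used, on short times, in ref.\cite{helin}.

All possible fields $\mathbf{F}$ are holomorphic and uniformly bounded in $|\mathrm{Im}\,x|<\ell/2$. Cover $\overline\Omega$ by finitely many disjoint cubes of side $\ell/20$. On each cube, replace $\mathbf{F}$ by its Taylor polynomial of degree $O(\ln N)$, and round each of the $O(\ln^{3}N)$ coefficients to $O(\ln N)$ digits. By Cauchy's estimates, the resulting field $\tilde{\mathbf{F}}$ can be made to satisfy $|\mathbf{F}-\tilde{\mathbf{F}}|\leq N^{-\beta-2}$. It belongs to a fixed list of at most $e^{c\ln^{4}N}$ fields.

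Modify the code by using $\tilde{\mathbf{F}}$ in (\ref{code}). The Gaussian kicks of the two codes have relative entropy at most $N^{-3}/2$ per step. By the chain rule and Pinsker's inequality, the laws of the two runs differ by at most $1/N$ in total variation.

Next, prescribe any sequence of $J$ fields from the list, and drive the particles with it, keeping the same initial points and noises. The particles are then independent. Their common density $f$ arises from $f_{0}$ by volume-preserving maps and Gaussian convolutions, so $f\leq1$ and $\int Q(f)\leq\int Q(f_{0})$. Hence $\int af\leq\int Q^{*}(a)+\int Q(f_{0})$. By Hoeffding's inequality, the event in (\ref{thm2}) has probability at most $e^{-2N\eta^{2}}$ for this sequence.

Every run of the modified code coincides with one of these prescribed runs. Summing over the at most $e^{cJ\ln^{4}N}$ sequences proves Theorem 2.

\section{The lifetime of the polytropes}

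For a phase-space density $f$ with spatial density $\varrho_{f}$, let
\[
\mathcal{E}_\ell(f)=\frac12\int v^{2}f\,dz-\frac12D_\ell(\varrho_{f}).
\]
We use the following known result \cite{ss,lmr}. Let $p>9/7$. Among probability densities on $\mathbb{R}^{6}$ with a given value of $\int f^{p}$, the minimizers of $\mathcal{E}_{0}$ are exactly the spatial translates of one compactly supported polytrope
\[
f_{*}\propto\big(e_{0}-\tfrac12v^{2}+w_{0}*\varrho_{f_{*}}\big)_{+}^{1/(p-1)}.
\]
The indices $3/2+1/(p-1)$ fill the interval $(3/2,5)$. The minimum is negative and, by scaling, proportional to $(\int f^{p})^{2/(3p-3)}$. The minimizers are therefore the same under the constraint $\int f^{p}\leq\int f_{*}^{p}$.

Fix such a polytrope with $f_{*}\leq1$ and with spatial support inside $\Omega$. Let $d(\nu)$ be the bounded-Lipschitz distance from a measure $\nu$ to the set of its translates.

To prepare and observe the fermions we use coherent states, as in ref.\cite{fls}. Take a smooth, real, radial $u$ of compact support and unit $L^2$ norm. Set
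\[
u_{z}(y)=h^{-3/4}u\Big(\frac{y-x}{\sqrt h}\Big)e^{iv\cdot y/h},\qquad A_{a}=N\int a(z)|u_{z}\rangle\langle u_{z}|\,dz,
\]
with $A_{a}$ compressed to $L^{2}(\Omega)$. Then $A_{1}=1$, and Jensen's inequality gives the Berezin--Lieb bounds
\begin{equation}
\tr Q(A_{a})\leq N\int Q(a)dz,\qquad\tr Q^{*}(A_{a})\leq N\int Q^{*}(a)dz. \label{BL}
\end{equation}
A joint phase-space measurement at time $t$ yields random points $z_{i}$ with $\mathbb{E}\prod_{i}a_{i}(z_{i})=\langle\bigotimes_{i}A_{a_{i}}\rangle_{t}$. We again call their empirical measure $\nu_{N}$. For the initial state, occupy the eigenstates of $\omega=A_{f_{*}}$ independently, and condition on the total number being $N$.

\medskip\noindent\textbf{Theorem 3.} \textit{(a) For fermions with $\ell=0$ and this initial state, $d(\nu_{N})\to0$ in probability at any times $t_{N}=o(N^{1/3}/\ln^{2}N)$.}

\textit{(b) For every $\eta>0$ there is $\kappa>0$ with the following property. Fix $0<\ell\leq\kappa$, start the code (\ref{code}) from $f_{0}=f_{*}$, and run it for $J_{N}=o(N/\ln^{4}N)$ steps. Then the probability that $d(\nu_{N})\geq\eta$ while the energy has risen by at most $\kappa N$ tends to zero.}
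\medskip

We begin with the initial state in (a). For large $N$ we have $\tr\omega=N$. A sum of independent Bernoulli variables with integer mean has its mode at the mean \cite{darroch}. This extends to infinite sums by merging a small tail into one variable and passing to the limit. The variance is at most $N$, so Chebyshev's inequality shows that the conditioning event has probability at least $1/(7\sqrt N)$. The second condition in (\ref{hyp}) thus holds with $r=\ln(7\sqrt N)$.

Before conditioning, the sum of the kinetic energies of the occupied orbitals has mean $\frac N2\int v^{2}f_{*}+O(Nh)$ and variance at most $\tr\omega T_{1}^{2}\leq cN$. By the Schwarz inequality, conditioning shifts the mean by $O(N^{3/4})$. This gives the first condition in (\ref{hyp}). The same argument for bounded observables shows that the initial density $\varrho_{0}$ satisfies $\varrho_{0}/N\to\varrho_{f_{*}}$ weakly. For $\ell'>0$, the kernel $w_{\ell'}\leq w_{0}$ is positive definite, so $\langle W\rangle_{0}\geq D_{\ell'}(\varrho_{0})/(2N)-1/(2\ell')$. Letting $N\to\infty$ and then $\ell'\to0$, we find
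\begin{equation}
\limsup\langle H\rangle/N\leq\mathcal{E}_{0}(f_{*}). \label{en}
\end{equation}

At time $t_{N}$, the quantity $\frac12\mathbb{E}\int v^{2}d\nu_{N}=\langle T\rangle/N+O(h)$ is bounded by (\ref{stab}). Every subsequence therefore has a further one along which $\nu_{N}$ converges in law to a random probability measure $\nu$ on $\overline\Omega\times\mathbb{R}^{3}$.

Let $a$ be continuous and compactly supported, with $0\leq a\leq1$. Each moment of $\int a\,d\nu_{N}$ differs from that of $\hat A_{a}/N$ by $O(1/N)$, because the terms with distinct particle labels agree. Both variables lie in $[0,1]$, so they have the same limiting law. Theorem 1 and (\ref{BL}) now give, almost surely,
\begin{equation}
\int a\,d\nu\leq\int Q^{*}(a)dz+\int Q(f_{*})dz. \label{dual}
\end{equation}
By separability this holds for all such $a$ at once. The choice $Q=0$ shows that $\nu=f\,dz$ with $f\leq1$. The choice $Q=x^{p}/p$, with $a$ approximating $f^{p-1}$ on compact sets, shows that $\int f^{p}\leq\int f_{*}^{p}$. Call $\mathcal{K}$ the set of probability densities on $\overline\Omega\times\mathbb{R}^{3}$ with these two properties.

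It remains to pass to the limit in the energy. The kinetic part is lower semicontinuous. For the potential part, use $w_{0}\leq\min(w_{0},1/s)+w_{<s}$. The first term is bounded and Lipschitz, and the measurement displaces positions by $O(\sqrt h)$, so its contribution converges. By (\ref{short}), the second contributes at most $cs^{1/5}$ per particle. Letting $s\to0$ and using (\ref{en}), we get $\mathbb{E}\,\mathcal{E}_{0}(f)\leq\mathcal{E}_{0}(f_{*})$. But $\mathcal{E}_{0}\geq\mathcal{E}_{0}(f_{*})$ on $\mathcal{K}$. So $f$ is almost surely a translate of $f_{*}$, which proves (a).

For (b), note that $f\leq1$ implies $\int\varrho_{f}^{5/3}\leq c\int v^{2}f$. As in (\ref{short}), pairs closer than $s$ contribute at most $cs^{1/5}(\int v^{2}f)^{3/5}$ to the potential energy. Hence the sublevel sets of $\mathcal{E}_{0}$ in $\mathcal{K}$ have bounded kinetic energy and are weakly compact. There is consequently $\kappa'>0$ such that
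\begin{equation}
f\in\mathcal{K},\quad d(f)\geq\eta\quad\Longrightarrow\quad\mathcal{E}_{0}(f)\geq\mathcal{E}_{0}(f_{*})+\kappa'. \label{gap}
\end{equation}
By monotone convergence, we can choose $\kappa$ so that $\mathcal{E}_\ell(f_{*})+\kappa<\mathcal{E}_{0}(f_{*})+\kappa'$ for all $\ell\leq\kappa$.

Suppose that the event in (b) has probability bounded below along a subsequence, and condition on it. The initial energy per particle is bounded and tends to $\mathcal{E}_\ell(f_{*})$ in probability. Since $w_\ell$ is bounded, the final kinetic energy per particle is bounded, and we can again extract a limit $\nu$. Theorem 2 gives (\ref{dual}), so $\nu=f\,dz$ with $f\in\mathcal{K}$ and $d(f)\geq\eta$. Yet
\[
\mathcal{E}_{0}(f)\leq\mathcal{E}_\ell(f)\leq\mathcal{E}_\ell(f_{*})+\kappa,
\]
which contradicts (\ref{gap}). This proves (b).

\section{Discussions and conclusions}

Fix a tolerance $\eta$, and let $T_{relax}$ be the first time at which $d(\nu_{N})\geq\eta$ with probability at least $1/2$. For simulations, include in this event the energy condition of Theorem 3(b). Since that theorem applies to every sequence of times below the stated scales, the bounds (\ref{main}) follow for large $N$. A polytrope has compact support and takes a continuum of values, so it is neither a Maxwellian nor a Fermi--Dirac distribution, even at zero temperature. When $N\to\infty$ is taken before $t\to\infty$, with $t$ in free-fall times, these systems do not reach thermal equilibrium.

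This is the anomaly discussed in ref.\cite{vg} in connection with the experiment of Taruya and Sakagami \cite{taruya}, and it occurs within the limit (\ref{limit}) itself. In fixed physical units, our bound for simulations reads $T_{relax}\gtrsim1/\ln^{4}N$. It is compatible with the estimate $1/\ln N$ of ref.\cite{vg} and has the same power of $N$. That estimate tends to zero because the unit $T_{ff}$ shrinks, while the number of orbits needed for relaxation still diverges.

Our proofs use no information about instability exponents. The bounds hold whether or not chaos weakens with $N$ in the way reported by Cerruti-Sola and Pettini \cite{pet}.

Several questions remain open. We have obtained only lower bounds, and have not shown that relaxation eventually occurs. The exponents $1/3$ and $2/3$ of Theorem 1 are smaller than the value $1$ suggested by kinetic theory. Theorem 2 attains that value up to logarithms, but it needs softening and some noise, so it does not contain the deterministic results of ref.\cite{cr}. The corresponding statement for noiseless classical point masses is not proved here.

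\begin{thebibliography}{99}
\bibitem{binney} J. Binney and S. Tremaine, \textit{Galactic Dynamics} (Princeton University Press, 1987).
\bibitem{pad} T. Padmanabhan, Phys. Rep. \textbf{188}, 285 (1990).
\bibitem{pet} M. Cerruti-Sola and M. Pettini, Phys. Rev. E \textbf{51}, 53 (1995).
\bibitem{taruya} A. Taruya and M. Sakagami, Phys. Rev. Lett. \textbf{90}, 181101 (2003).
\bibitem{vg} L. Velazquez and F. Guzm\'an, \textit{On the dynamical anomalies in numerical simulations of selfgravitating systems}, arXiv preprint (March 2003).
\bibitem{ll} J.-M. L\'evy-Leblond, J. Math. Phys. \textbf{10}, 806 (1969).
\bibitem{hnt} P. Hertel and W. Thirring, Commun. Math. Phys. \textbf{24}, 22 (1971); P. Hertel, H. Narnhofer and W. Thirring, ibid. \textbf{28}, 159 (1972).
\bibitem{thl} S. Tremaine, M. H\'enon and D. Lynden-Bell, Mon. Not. R. Astron. Soc. \textbf{219}, 285 (1986).
\bibitem{gr} Y. Guo and G. Rein, Commun. Math. Phys. \textbf{219}, 607 (2001).
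\bibitem{ss} \'O. S\'anchez and J. Soler, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{23}, 781 (2006).
\bibitem{lmr} M. Lemou, F. M\'ehats and P. Rapha\"el, Arch. Ration. Mech. Anal. \textbf{189}, 425 (2008).
\bibitem{bh} W. Braun and K. Hepp, Commun. Math. Phys. \textbf{56}, 101 (1977); R. L. Dobrushin, Funct. Anal. Appl. \textbf{13}, 115 (1979).
\bibitem{helin} Z. He and Z. Lin, \textit{The Newtonian mean-field limit with independent initial data}, arXiv:2612.43694.
\bibitem{ns} H. Narnhofer and G. L. Sewell, Commun. Math. Phys. \textbf{79}, 9 (1981).
\bibitem{bps} N. Benedikter, M. Porta and B. Schlein, Commun. Math. Phys. \textbf{331}, 1087 (2014).
\bibitem{prss} M. Porta, S. Rademacher, C. Saffirio and B. Schlein, J. Stat. Phys. \textbf{166}, 1345 (2017).
\bibitem{cls} J. J. Chong, L. Lafleche and C. Saffirio, arXiv:2103.10946.
\bibitem{cr} E. Caglioti and F. Rousset, J. Stat. Phys. \textbf{129}, 241 (2007); Arch. Ration. Mech. Anal. \textbf{190}, 517 (2008).
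\bibitem{kastner} M. Kastner, arXiv:1110.4721.
\bibitem{dsr} M. Duerinckx and L. Saint-Raymond, Probab. Math. Phys. \textbf{2}, 27 (2021).
\bibitem{blb} T. Bodineau and P. Le Bris, arXiv:2602.16440.
\bibitem{kn} G. Kempf and L. Ness, Lecture Notes in Math. \textbf{732}, 233 (1979).
\bibitem{cvz} M. Christandl, P. Vrana and J. Zuiddam, J. Amer. Math. Soc. \textbf{36}, 31 (2023).
\bibitem{hir} I. I. Hirschman, Amer. J. Math. \textbf{79}, 152 (1957).
\bibitem{lt} E. H. Lieb and W. Thirring, Phys. Rev. Lett. \textbf{35}, 687 (1975).
\bibitem{fl} C. Fefferman and R. de la Llave, Rev. Mat. Iberoamericana \textbf{2}, 119 (1986).
\bibitem{dl} F. J. Dyson and A. Lenard, J. Math. Phys. \textbf{8}, 423 (1967).
\bibitem{dwork} C. Dwork, V. Feldman, M. Hardt, T. Pitassi, O. Reingold and A. Roth, arXiv:1506.02629.
\bibitem{fls} S. Fournais, M. Lewin and J. P. Solovej, Calc. Var. Partial Differential Equations \textbf{57}, 105 (2018).
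\bibitem{darroch} J. N. Darroch, Ann. Math. Statist. \textbf{35}, 1317 (1964).
\end{thebibliography}

\end{document}
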